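\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\RR}{\mathbb{R}}\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BH}{\mathbb{H}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\epsilon}\newcommand{\la}{\lambda}\newcommand{\La}{\Lambda}
\newcommand{\vol}{\operatorname{vol}}\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dist}{\operatorname{dist}}\newcommand{\gdim}{\operatorname{gdim}}
\newcommand{\stmt}[2]{\par\bigskip\noindent (#1) {\bf #2.}\quad}
\newcommand{\sect}[2]{\par\bigskip\bigskip\noindent{\bf \S #1. #2}\par\nopagebreak}

\title{Integrals of logarithmic forms on definable sets:\\
a convergence criterion and the order of divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a logarithmic form is absolutely integrable on a bounded semi-algebraic set of $\RR^n$ or $\CC^n$ if and only if finitely many of its initial forms vanish on the corresponding initial degenerations of the set. The same data give the exact order of divergence. These results hold in every polynomially bounded o-minimal structure, and in no other o-minimal structure. They contain the convergence theorems of Hanamura, Kimura and Terasoma, and yield the optimal form of their dimension conditions.
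\end{abstract}

{\bf Contents}\smallskip

1. Integration on definable sets

2. Basic estimates for definable families

3. Integrals on definable sets of $\RR^n$

4. Integrals on definable sets of $\CC^n$

5. The rate of convergence on semi-algebraic sets
\bigskip

This paper concerns the absolute convergence of integrals such as
$$\int_A \frac{dz_1}{z_1}\wedge\cdots\wedge\frac{dz_n}{z_n},$$
where the compact semi-algebraic set $A$ may meet the poles. Hanamura, Kimura and Terasoma [HKT] found two sufficient conditions. In $\RR^n$, with poles on some coordinate hyperplanes $H_i$, a logarithmic $n$-form is absolutely integrable if $A$ is {\it allowable}: $\dim (A\cap H_I)<\dim H_I$ for each intersection $H_I$ of these hyperplanes [HKT, (3.12)]. In $\CC^n$, a logarithmic $(n,m-n)$-form is absolutely integrable if $A$ is {\it $m$-admissible}: its intersection with each coordinate subspace of complex codimension $k$ has dimension $\le m-2k$ outside $D=\bigcup\{z_i=1\}$ [HKT, (4.4)].

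Neither condition is necessary, and the intersection with the poles does not determine convergence. The regions
$$\{0\le r_1\le 1,\ r_1\le r_2\le r_1+r_1^2\}\quad\text{and}\quad\{0\le r_1\le 1,\ r_1\le r_2\le 2r_1\}$$
both meet the axes exactly at the origin. The integral of $dr_1dr_2/r_1r_2$ is $\pi^2/12$ on the first and infinite on the second. Likewise, over $|z_1|\le 1/2$, the form $dz_1\wedge dz_2/z_1z_2$ is absolutely integrable on the disc $z_2=z_1+\bar z_1^2$ but not on the disc $z_2=\bar z_1$. The difference appears when we magnify at the origin. The limits are a ray and a sector in the first example, a complex line and a totally real plane in the second.

We show that limits of this kind always settle the matter. Given a weight vector $w\ge0$, magnify the polar variables by the factors $t^{-w_i}$ and let $t\to0$. The set $A$ tends to an {\it initial set} $A_w$, and a logarithmic form $\omega$ tends to an {\it initial form} $\omega_w$. The main result, Theorem (3.4), is the equivalence
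$$\int_A|\omega|<\infty\quad\Longleftrightarrow\quad \omega_w\text{ vanishes on }A_w\text{ for every }w\ne0 .$$
Finitely many $w$, depending only on $A$, suffice. The set may have any dimension and may meet the poles in any way. It need only be definable in a polynomially bounded o-minimal structure, and the coefficients of $\omega$ may contain powers of logarithms.

When the domain is a manifold with corners and the poles lie on its boundary, convergence is governed by the absence of residues there; see [Br] and [DPP, \S7]. A semi-algebraic integral can be brought to that shape by resolution of singularities. For subanalytic data, integrability and power-logarithmic asymptotics can also be studied by preparation theorems [LR], [CM]. Our criterion is stated on $A$ itself and uses monomial rescalings only. Limit sets and initial degenerations of definable sets are studied in [Al] and [BT], and [Mik] uses the integrals of [HKT] to put weights on tropicalizations of admissible chains.
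\bigskip

In \S1 we define initial sets and compute them by cutting $A$ into graphs. In \S2 we show that, in logarithmic coordinates, a bounded definable function is almost invariant under translations away from finitely many hyperplanes. The input is the preparation theorem of van den Dries and Speissegger [DS].

In \S3 we prove the criterion. We then show that, for a logarithmic form, the integral truncated at $|r_i|\ge\eps$ is a polynomial in $\log(1/\eps)$ up to a power of $\eps$. Theorem (3.6) gives the degree and the leading coefficient. Theorem (3.7) finds the weakest condition on the intersection with the poles that forces convergence; in top degree it is allowability.

In \S4 these results are carried over to $\CC^n$. Theorem (4.3) replaces the bound $m-2k$ by $m-k-1$, imposed only on generic submanifolds, and shows that no further weakening is possible. We also show that polynomial boundedness cannot be dropped.

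In \S5 we take a semi-algebraic set of top dimension, bounded by a hypersurface of degree $d$. The weights to be tested are then the facet normals of a Newton polyhedron, as they are for Mellin integrals over an orthant [NP]. Convergent integrals have tails $O(\eps^\alpha)$ with an explicit $\alpha$, whose order in $d$ is optimal.

\sect{1}{Integration on definable sets}

\stmt{1.1}{Conventions}
Fix a polynomially bounded o-minimal structure on the field $\RR$. ``Definable'' refers to this structure, with parameters. The numbers $a$ for which $t\mapsto t^a$ is definable form a field $K$. For semi-algebraic sets, and for globally subanalytic sets, $K=\QQ$. We use freely the monotonicity theorem, $C^1$ cell decomposition, uniform finiteness, and the inequality $\dim(\bar X\setminus X)<\dim X$ for $X\neq\emptyset$; see [vdD]. A definable function of $R$ that tends to $0$ as $R\to\infty$ is $O(R^{-c})$ for some $c>0$ [Mil].

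We put $\dim\emptyset=-\infty$. The norm $|\cdot|$ of a vector is the maximum norm. The letters $C,c,N$ denote positive constants that may change from line to line.

\stmt{1.2}{Forms}
Let $1\le p\le n$, and let $(r,x)=(r_1,\dots,r_p,x_{p+1},\dots,x_n)$ be the coordinates of $\RR^n$. Put $H_i=\{r_i=0\}$, $H=\bigcup H_i$ and $M=\RR^n\setminus H$. For $I\subset\{1,\dots,p\}$ put $H_I=\bigcap_{i\in I}H_i$ and $H_I^0=H_I\setminus\bigcup_{j\notin I}H_j$. On each component of $M$ we have coordinates
$$y=(u,x),\qquad u_i=-\log|r_i| .$$
Let $1\le m\le n$. An $m$-form on $M$ is {\it log-polynomial} if it can be written
$$\omega=\sum_{|J|=m}a_J(u;r,x)\,dy_J ,$$
where each $a_J$ is a polynomial in $u$ whose coefficients are smooth $\CC$-valued functions of $(r,x)\in\RR^n$. It is {\it logarithmic} if the $a_J$ do not involve $u$.

For $A$ definable of dimension $\le m$, the number $\int_A|\omega|\in[0,\infty]$ is the sum of the integrals over the $m$-dimensional cells in a $C^1$ cell decomposition of $A\cap M$. We say that $\omega$ {\it vanishes on} $A$ if this number is zero, that is, if $\omega$ pulls back to zero on these cells.

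\stmt{1.3}{Definition}
A {\it weight} is a vector $w\in K^p$ with all $w_i\ge0$. Put
$$t^w\cdot(r,x)=(t^{w_1}r_1,\dots,t^{w_p}r_p,x),\qquad \pi_w(r,x)=\lim_{t\to0^+}t^w\cdot(r,x),$$
and $I(w)=\{i\mid w_i>0\}$. The {\it initial set} $A_w$ consists of the points of $M$ of the form $\lim t_j^{-w}\cdot P_j$ with $P_j\in A$ and $t_j\to0^+$. The {\it initial form} of $\omega$ is
$$\omega_w=\sum a_J(u;\pi_w(r,x))\,dy_J .$$
Along each orbit of $t^w$, the coefficients of $\omega_w$ are the polynomials in $\log t$ that differ from those of $\omega$ by $o(1)$. Hence $\omega_w$ does not depend on how $\omega$ is written.

The set $A_w$ is definable, and
\begin{equation}\tag{1.3.a}
\dim A_w\le\dim A,\qquad A_w\subset\pi_w^{-1}(\bar A\cap H^0_{I(w)}).
\end{equation}
Indeed, $\{0\}\times A_w$ lies in the frontier of $\{(t,P)\mid t>0,\ t^w\cdot P\in A\}$, a set of dimension $\dim A+1$. Also $t_j^{-w}\cdot P_j\to P$ implies $P_j\to\pi_w(P)$.

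\stmt{1.4}{Logarithmic coordinates}
Let $A$ be bounded and definable, of dimension $\le m$. The components of $M$ can be treated separately, and a dilation $r\mapsto Rr$ does no harm. So in this section, and in the proofs of (3.2)--(3.6), we assume that $r_i>0$ and $u_i\ge1$ on $A$, and we regard $A$ as a subset of $y$-space. We identify $q\in\RR^p$ with $(q,0)\in\RR^n$. Then $e^{-sw}$ acts as translation by $sw$.

Suppose that some coordinates of a Euclidean space are declared logarithmic, as the $u_i$ are. A set or map is {\it tame} if it becomes definable when each logarithmic coordinate $u$ is replaced by $e^{-u}$. A $K$-linear combination of logarithmic coordinates is tame as a logarithmic coordinate. The partial derivatives of a tame map are tame as ordinary real functions.

A {\it sheet} is a tame set $S=\psi(B)$ of the following kind. For some $J_0$ with $|J_0|=m$, the map $\psi$ is a $C^1$ section of the projection $\pr(y)=y_{J_0}$ over an open set $B\subset\RR^m$, and
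$$\psi^*dy_J=\Delta_J\,dy_{J_0}\quad\text{with }|\Delta_J|\le1\text{ for all }J.$$
Each partial derivative of $\psi$ is $0$ or one of the $\pm\Delta_J$, so it is bounded by $1$.

\stmt{1.5}{Lemma}{\it Outside a tame set of dimension $<m$, the set $A$ is a finite disjoint union of sheets.}

\begin{proof}
Decompose $A$ into $C^1$ cells so that on each $m$-dimensional cell one of the forms, $dy_{J_0}$, has the largest modulus everywhere. On that cell $\pr$ is a local diffeomorphism, so it has finite fibers. A further $C^1$ cell decomposition, with the coordinates $y_{J_0}$ listed first, gives the sheets.
\end{proof}

Fix such sheets and a weight $w$. The translate $S-sw$ of a sheet is the image of
$$\psi^s(b)=\psi(b+s\pr(w))-sw,\qquad b\in B^s=B-s\pr(w).$$
Let $B^\infty$ be the set of $b$ that lie in $B^s$ for all large $s$ and for which $\psi^\infty(b)=\lim_{s\to\infty}\psi^s(b)$ exists in $\RR^n$. Put $S^\infty=\psi^\infty(B^\infty)\subset A_w$. All of these are tame. If $b\notin B^\infty$, monotonicity shows that either $b\notin B^s$ for all large $s$, or $|\psi^s(b)|\to\infty$.

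\stmt{1.6}{Proposition}{\it (1) Outside a set of dimension $<m$, each point of $B^\infty$ has a neighborhood $U\subset B^\infty$ such that $U\subset B^s$ for all large $s$, the map $\psi^\infty$ is $C^1$ on $U$, and $D\psi^s\to D\psi^\infty$ almost everywhere on $U$.

(2) The sets $S^\infty$ cover $A_w$ up to a set of dimension $<m$.}

\begin{proof}
(1) On $B^\infty$ consider the tame function $\inf\{s_0\ge0\mid b\in B^s\text{ for all }s\ge s_0\}$. Outside a set of dimension $<m$, the set $B^\infty$ is open, this function is continuous, and $\psi^\infty$ is $C^1$. This gives a ball $U$ with the first two properties. On $U$ the $\psi^s$ are uniformly Lipschitz, so they converge uniformly. The $D\psi^s$ are bounded, and converge pointwise by monotonicity. Their limit is therefore the distributional derivative of $\psi^\infty$.

(2) Let $Z$ be the union of the part of $A$ not covered by sheets and of the frontiers $\bar S\setminus S$ in $y$-space. By (1.3.a), $\dim Z_w<m$. Take $y\in A_w\setminus Z_w$. There are a sheet $S$, numbers $s_j\to\infty$, and points $y_j\in S-s_jw$ tending to $y$.

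Follow the segment from $\pr(y_j)$ to $\pr(y)$. As long as it stays in $B^{s_j}$, the map $\psi^{s_j}$ is $m$-Lipschitz along it. If the segment leaves $B^{s_j}$, the limit of $\psi^{s_j}$ at the first exit is a point of $Z-s_jw$ within $m|y_j-y|$ of $y_j$. Since $y\notin Z_w$, this happens for only finitely many $j$. Hence $\pr(y)\in B^{s_j}$ for large $j$, and $\psi^{s_j}(\pr(y))\to y$. By monotonicity, $y\in S^\infty$.
\end{proof}

Define the {\it multiplicity} $\theta_w(y)$ as the number of sheets with $y\in S^\infty$. It is bounded, and it is $\ge1$ on $A_w$ outside a set of dimension $<m$.

\sect{2}{Basic estimates for definable families}
\medskip

The first lemma is a standard consequence of polynomial boundedness; we include its short proof.

\stmt{2.1}{Lemma}{\it If $\Gamma:(0,1)^l\to\RR$ is definable, then $\vol\{\Gamma>R\}\le CR^{-c}$ for $R\ge1$.}

\begin{proof}
Let $\rho(R)$ be the supremum of the sides of the coordinate cubes contained in $X^0=\{\Gamma>R\}$, or $0$ if there are none. This function is definable, and $\rho(R)^l\le\vol X^0\to0$. So $\rho(R)\le CR^{-c}$.

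For $\delta>\rho(R)$ put $X^i=\{b\mid b+[0,\delta]e_i\subset X^{i-1}\}$ for $i=1,\dots,l$. Then $X^l=\emptyset$. A line parallel to $e_i$ meets $X^{i-1}$ in at most $N$ intervals and points, with $N$ independent of $R$ and $\delta$. By Fubini's theorem $\vol(X^{i-1}\setminus X^i)\le N\delta$. Hence $\vol X^0\le lN\rho(R)$.
\end{proof}

We use the preparation theorem [DS, Theorem 2.1] in the following form. If $f(a,t)$ is definable on $\RR^N\times\RR$, then this space is covered by finitely many definable sets, on each of which
$$f(a,t)=|t-\vartheta(a)|^\kappa\,h(a)\,U(a,t).$$
Here $\kappa\in K$, the functions $\vartheta,h,U$ are definable, $t\ne\vartheta(a)$, and $1/2<U<3/2$. The next lemma is a version with parameters of the fact that the logarithmic limit set of a hypersurface lies in finitely many hyperplanes; compare [Al].

\stmt{2.2}{Lemma}{\it Let $k\ge1$, and let $Z\subset\RR^l\times\RR^k_{>0}$ be definable, with all fibers $Z_b$ of dimension $<k$. There are a finite non-empty set $\La\subset K^k\setminus\{0\}$ and a definable function $\Gamma:\RR^l\to[1,\infty)$ such that each $r\in Z_b$ satisfies $\Gamma(b)^{-1}\le r^\la\le\Gamma(b)$ for some $\la\in\La$.}

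\begin{proof}
Write $g\approx g'$ if $g/g'$ lies between $\Gamma(b)^{-1}$ and $\Gamma(b)$. The definable function $\Gamma$ will be enlarged finitely many times. We claim that for every $k\ge0$ and every definable $f$ on $\RR^l\times\RR^k_{>0}$, one of the following holds at each point, with the exponents taken from a fixed finite subset of $K^k$:
$$\text{(i) } r^\la\approx1\text{ with }\la\ne0;\qquad\text{(ii) } f=0;\qquad\text{(iii) } |f|\approx r^\mu .$$
This is clear for $k=0$. For $k>0$ prepare $f$ in the variable $r_k$, and apply the induction hypothesis to $\vartheta$ and $h$. We may assume that (i) does not hold for these. Then each of $|\vartheta|$ and $|h|$ is zero or $\approx$ a monomial in $r_1,\dots,r_{k-1}$. If $|\vartheta|/2\le r_k\le2|\vartheta|$, we get (i). Otherwise $|r_k-\vartheta|$ is within a factor $2$ of $\max(r_k,|\vartheta|)$, and we get (ii) or (iii). This proves the claim.

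On each cell of a decomposition of $Z$, some coordinate $r_j$ is a positive definable function of $(b,r_1,\dots,r_{j-1})$. Apply the claim to this function, extended by zero. Case (iii) gives $r^{e_j-\mu}\approx1$ with $e_j-\mu\ne0$, so (i) holds on all of $Z$.
\end{proof}

For a finite set $\La$ of $K$-linear forms on $\RR^p$, put
$$E_\La(q,v)=\sum_{\la\in\La,\ \la(v)\ne0}e^{-|\la(q)|}.$$

\stmt{2.3}{Proposition}{\it Let $Q$ be a bounded box, and let $g(q,b)$ be a bounded tame real function on $\RR^p\times Q$, the coordinates $q$ being logarithmic. There are $\La$ and $C$ such that, for all $q,v\in\RR^p$ with $|v|\le1$,
$$D(q,v):=\int_{|q'-q|\le1}\int_Q|g(q'+v,b)-g(q',b)|\,db\,dq'\le C\,E_\La(q,v).$$}

\begin{proof}
For real $a,a'$ we have $|a-a'|=\int|1_{a>t}-1_{a'>t}|\,dt$. Adjoining $t$ to the variables $b$, we may assume that $g$ is the characteristic function of a tame set $X$.

{\it Step 1.}\quad Let $L\ne0$ be a subspace of $\RR^p$ defined over $K$. We find finitely many hyperplanes $L'$ of $L$, defined over $K$ and called its {\it walls}, such that
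\begin{equation}\tag{2.3.a}
D(q,v)\le C\exp\bigl(N\dist(q,L)-c\min_{L'}\dist(q,L')\bigr)\qquad(v\in L,\ |v|\le1).
\end{equation}
Choose $K$-linear coordinates $q=(q_1,q_2)$ with $L=\{q_2=0\}$. Apply (2.2) to the boundaries of the fibers $X_{q_2,b}\subset L$, with $(q_2,b)$ as parameters. We obtain non-zero $K$-linear forms $\la_j$ on $L$, and a tame function $\Gamma$, such that $\min_j|\la_j|\le\log\Gamma(q_2,b)$ on these boundaries. The walls are the kernels of the $\la_j$.

Put $\tau=\min_j|\la_j(q_1)|$. If the integrand of $D(q,v)$ is non-zero at $(q',b)$, the segment from $q_1'$ to $q_1'+v$ meets the boundary of $X_{q_2',b}$. Hence $\log\Gamma(q_2',b)\ge\tau-C$. Map the parameter space onto a unit cube by a tame diffeomorphism, using $t\mapsto(1+e^t)^{-1}$ on each coordinate of $q_2'$. Its Jacobian is at least $ce^{-N|q_2|}$ on the region of integration. Thus (2.1) gives $D(q,v)\le Ce^{N|q_2|-c\tau}$. Since $|q_2|\le C\dist(q,L)$ and $\min_{L'}\dist(q,L')\le C(|q_2|+\tau)$, we obtain (2.3.a).

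{\it Step 2.}\quad Start with $\RR^p$, take its walls, then their walls, and so on. This gives a finite family $\mathcal L$ of subspaces. We may use the same $C,N,c$ for all of them, with $\kappa:=c/2N\le1$.

Given $q$, form the chain $\RR^p=L_0\supset L_1\supset\dots\supset L_p=0$ in which $L_{j+1}$ is a wall of $L_j$ nearest to $q$. Put $d_j=\dist(q,L_j)$. We may assume $v\ne0$, so $v\in L_i\setminus L_{i+1}$ for some $i$. Let $j\le i$ be the largest index with $d_j\le\kappa d_{j+1}$; it exists because $d_0=0$. By maximality, $d_{j+1}\ge\kappa^pd_{i+1}$. Now (2.3.a) for $L_j$ gives
$$D(q,v)\le Ce^{-cd_{j+1}/2}\le Ce^{-c\kappa^pd_{i+1}/2}.$$
For each $L\in\mathcal L$ choose finitely many $K$-linear forms with common kernel $L$. Scale them so that $|\la|\le\frac12c\kappa^p\dist(\,\cdot\,,L)$, and let $\La$ consist of all these forms. One of the forms chosen for $L_{i+1}$ does not vanish at $v$, and the proposition follows.
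\end{proof}

\sect{3}{Integrals on definable sets of $\RR^n$}
\medskip

The proof of the main theorem (3.4) runs as follows.

(1) We integrate $|\omega|$ over a window of unit size in $u$-space, centered at $q$. The total integral is the integral over $q$ of the resulting function $F(q)$.

(2) By (2.3), $F$ varies very little in directions parallel to all the hyperplanes of $\La$ near $q$. By (1.6), its limit in the direction $w$ is an integral over $A_w$. This is (3.2).

(3) The hyperplanes give a fan. Every point of a cone is far out along one of its edges, so $F$ decays exponentially once its limits along the edges vanish.

\stmt{3.1}{Definition}
Fix a closed cube $\Omega$ containing $A$. A {\it test form} $\eta$ is a family of Lipschitz functions $c_J(\xi,r,x)$ on $\RR^p\times\Omega$, indexed by $|J|=m$, which vanish for $|\xi|\ge1$. Let $\|\eta\|$ be the largest of their Lipschitz constants; it also bounds the $|c_J|$. For $q\in\RR^p$ and a weight $w$, put
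\begin{align*}
F_\eta(q)&=\int_A\Bigl|\sum c_J(u-q,r,x)\,dy_J\Bigr|,\\
F_{\eta,w}(q)&=\int_{A_w}\theta_w\Bigl|\sum c_J(u-q,\pi_w(r,x))\,dy_J\Bigr| .
\end{align*}
Since $u_i\ge1$ on $A$, the function $F_\eta$ vanishes outside $\RR^p_{\ge0}$.

\stmt{3.2}{Proposition}{\it There are $\La$ and $C$, depending only on $A$, such that for every test form $\eta$ and every $q$:

(1) $F_\eta(q)\le C\|\eta\|$, and $|F_\eta(q+v)-F_\eta(q)|\le C\|\eta\|E_\La(q,v)$ for $|v|\le1$.

(2) $F_\eta(q+sw)\to F_{\eta,w}(q)$ as $s\to\infty$, for every weight $w$.}

\begin{proof}
(1) It is enough to treat one sheet. As $|\Delta_J|\le1$ and $x$ is bounded, the integral of $|dy_J|$ over $S\cap\{|u-q|\le2\}$ is bounded independently of $q$. So $F_\eta$ is bounded by $C\|\eta\|$ and is $C\|\eta\|$-Lipschitz.

Substitute $y_{J_0}=b+\pr(q)$, so that $b$ ranges over a fixed box $Q$. If $b+\pr(q)\in B$ and the point $\psi(b+\pr(q))$ satisfies $|u-q|\le1$, let $\Phi(q,b)$ be the value at this point of
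$$\bigl((\Delta_J)_J,\ (e^{q_i-u_i})_i,\ r,\ x\bigr).$$
Otherwise put $\Phi(q,b)=0$. The map $\Phi$ is bounded, tame and independent of $\eta$. Its non-zero values have norm $\ge1$, because $\Delta_{J_0}=1$. Therefore $F_\eta(q)=\int_QG(\Phi(q,b))\,db$ for a function $G$ that is $C\|\eta\|$-Lipschitz on the image of $\Phi$.

Put $f(q)=F_\eta(q+v)-F_\eta(q)$. Applying (2.3) to the components of $\Phi$, we get
$$\int_{|q'-q|\le1}|f(q')|\,dq'\le C\|\eta\|E_\La(q,v).$$
By the Lipschitz bound, $|f|\ge|f(q)|/2$ on a cube about $q$ of radius $c|f(q)|/\|\eta\|\le1$. Hence $|f(q)|\le C\|\eta\|E_\La(q,v)^{1/(p+1)}$. Dividing the forms in $\La$ by $p+1$ gives (1).

(2) Write the contribution of $S$ to $F_\eta(q+sw)$ as an integral over $B^s$, by means of $\psi^s$. The integrands are uniformly bounded and supported in a fixed box. At $b\notin B^\infty$ they are eventually zero. By (1.6), at almost every $b\in B^\infty$ they converge to the modulus of the pull-back by $\psi^\infty$ of $\sum c_J(u-q,\pi_w(r,x))\,dy_J$. Apply dominated convergence and sum over the sheets.
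\end{proof}

Adjoin the non-zero forms $q_i-q_j$ to $\La$. Choose a fan $\Sigma$ with support $\RR^p_{\ge0}$, consisting of simplicial cones generated by weights, such that no $\la\in\La$ takes both signs on one cone. (If $A$ meets several components of $M$, use the union of their sets $\La$.) Let $W$ be the set of generators of the rays of $\Sigma$, normalized by $|w|=1$. The norm is linear on each cone. So a point $q=\sum t_iw_i$ of a cone with generators $w_i\in W$ has $|q|=\sum t_i$.

Let $w\ne0$ be a weight, and suppose that $\la(q)\la(w)\ge0$ for all $\la\in\La$. Then $|\la(q+sw)|=|\la(q)|+s|\la(w)|$ for $s\ge0$. Summing (3.2)(1) along the ray gives
\begin{equation}\tag{3.2.a}
|F_\eta(q+sw)-F_\eta(q)|,\ \ |F_{\eta,w}(q)-F_\eta(q)|\ \le\ C_w\|\eta\|E_\La(q,w)\qquad(s\ge0).
\end{equation}
This applies in particular to $q=\sum t_iw_i$ and $w=w_i$, and then $E_\La(q,w_i)\le Ce^{-ct_i}$.

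\stmt{3.3}{Lemma}{\it Let $\sigma\in\Sigma$ have linear span $L_\sigma$, and let $w$ be a weight in its relative interior. Then $F_{\eta,\sigma}:=F_{\eta,w}$ is independent of $w$ and invariant under translation by $L_\sigma$. If $\tau$ is a face of $\sigma$, then $F_{\eta,\sigma}(q)=\lim_{s\to\infty}F_{\eta,\tau}(q+sw)$.}

\begin{proof}
A form $\la\in\La$ that vanishes at $w$ vanishes on $L_\sigma$. So $E_\La(q+sw,v)\to0$ for $v\in L_\sigma$, and (3.2) gives the invariance of $F_{\eta,w}$. Let $w'\in\sigma$ be a non-zero weight. For large $s$, (3.2.a) applies to the point $q+sw$ and the weight $w'$. It yields
$$F_{\eta,w}(q)=\lim_{s\to\infty}F_{\eta,w'}(q+sw).$$
This also holds for $w'=0$, since $F_{\eta,0}=F_\eta$. If $w'$ lies in the relative interior of $\sigma$, the right side equals $F_{\eta,w'}(q)$ by invariance. The assertions follow.
\end{proof}

\stmt{3.4}{Theorem}{\it Let $A$ be a bounded definable subset of $\RR^p\times\RR^{n-p}$ of dimension $\le m$. There are a finite set $W$ of non-zero weights and a number $\alpha>0$ such that, for every log-polynomial $m$-form $\omega$, the following are equivalent:

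(a) $\int_A|\omega|<\infty$.

(b) $\omega_w$ vanishes on $A_w$ for every weight $w\ne0$.

(c) $\omega_w$ vanishes on $A_w$ for every $w\in W$.

(d) $\int_{A\cap\{\min|r_i|\le\eps\}}|\omega|=O(\eps^\alpha)$ as $\eps\to0$.}

\begin{proof}
Take $W$ as above. Let $\chi\ge0$ be a Lipschitz function on $\RR^p$ that vanishes for $|\xi|\ge1$ and has integral $1$. Put
$$F(q)=\int_A\chi(u-q)|\omega|,\qquad F_w(q)=\int_{A_w}\theta_w\,\chi(u-q)|\omega_w| .$$
By (1.6), $\omega_w$ vanishes on $A_w$ if and only if $F_w$ is identically zero. Let $\eta^q$ be the test form with coefficients $\chi(\xi)a_J(q+\xi;r,x)$. Then
$$F(q)=F_{\eta^q}(q),\qquad F_w(q)=F_{\eta^q,w}(q),\qquad\|\eta^q\|\le C(1+|q|)^N .$$

(c)$\Rightarrow$(d). Write $q\in\RR^p_{\ge0}$ as $\sum t_iw_i$ in a cone of $\Sigma$, and choose $i$ with $t_i\ge|q|/p$. Since $F_{w_i}=0$, (3.2.a) gives $F(q)\le C(1+|q|)^Ne^{-c|q|}$, where $c$ depends only on $A$. By Fubini's theorem, for any $\alpha<c$,
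$$\int_{A\cap\{|u|\ge T\}}|\omega|\le\int_{|q|\ge T-1}F(q)\,dq=O(e^{-\alpha T}).$$

(d)$\Rightarrow$(a). The integral over $A\cap\{|u|\le T\}$ is finite by (1.5).

(a)$\Rightarrow$(b). Suppose that $F_w(q)>0$ for some $w\ne0$ and some $q$. For large $s$, (3.2.a) applies at $q+sw$ and gives
$$|F(q+sw)-F_w(q+sw)|\le C(1+s)^Ne^{-cs}.$$
By (3.2)(2), every $F_{\eta,w}$ is invariant under translation along $w$. Taking $\eta=\eta^{q+sw}$, we find
$$F_w(q+sw)=\int_{A_w}\theta_w\,\chi(u-q)\Bigl|\sum a_J(u+sw;\pi_w(r,x))\,dy_J\Bigr| .$$
This is the norm of a polynomial in $s$ with coefficients in an $L^1$-space. The polynomial is non-zero at $s=0$, so its norm is bounded away from $0$ for large $s$. Hence $F(q+sw)$ does not tend to $0$. By dominated convergence this contradicts (a).

The implication (b)$\Rightarrow$(c) is trivial.
\end{proof}

In top degree the criterion has a simple form. Put
$$\omega_{\rm top}=\frac{dr_1}{r_1}\wedge\dots\wedge\frac{dr_p}{r_p}\wedge dx_{p+1}\wedge\dots\wedge dx_n .$$
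A {\it horn} of weight $w\ne0$ is a set $\{t^w\cdot P\mid P\in U,\ 0<t\le1\}$, where $U\subset M$ is open and non-empty. Its {\it tip} is $\pi_w(U)$.

\stmt{3.5}{Corollary}{\it Let $A\subset\RR^n$ be bounded and definable, and let $a$ be a smooth function. Then $\int_A|a\,\omega_{\rm top}|<\infty$ if and only if $a$ vanishes on the tip of every horn contained in $A$. In particular, all logarithmic $n$-forms are absolutely integrable on $A$ if and only if $A$ contains no horn.}

\begin{proof}
The initial form is $(a\circ\pi_w)\,\omega_{\rm top}$. If $A$ contains the horn given by $U$ and $w$, then $U\subset A_w$, so convergence forces $a\circ\pi_w=0$ on $U$. Conversely, suppose that this initial form does not vanish on $A_w$. For $m=n$ the maps $\psi$ are inclusions. So (1.6) gives a non-empty open set $U$ on which $a\circ\pi_w\ne0$, with $U+sw\subset A$ for all $s\ge s_0$. Then $U+s_0w$ generates a horn in $A$, and $a\ne0$ on its tip.
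\end{proof}

Now let $\omega$ be logarithmic. For $\sigma\in\Sigma$ choose a weight $w(\sigma)$ in its relative interior. Call $\sigma$ {\it active} if $\omega_{w(\sigma)}$ does not vanish on $A_{w(\sigma)}$. Let $\pr_\sigma$ be the orthogonal projection of $\RR^p$ onto $L_\sigma$, and put $\sigma_1=\sigma\cap[0,1]^p$.

\stmt{3.6}{Theorem}{\it Let $A$ be as in (3.4), and let $\omega$ be a logarithmic $m$-form.

(1) Activity does not depend on the choice of $w(\sigma)$, and the faces of an active cone are active.

(2) There are a polynomial $\cP$ and a number $\beta>0$ such that
$$\int_{A\cap\{\min|r_i|\ge e^{-T}\}}|\omega|=\cP(T)+O(e^{-\beta T})\qquad(T\to\infty).$$

(3) If no cone is active, then $\cP=0$. Otherwise the degree of $\cP$ is the largest dimension $k$ of an active cone, and its leading coefficient is
$$\sum_{\sigma\ {\rm active},\ \dim\sigma=k}\ \int_{A_{w(\sigma)}\cap\{\pr_\sigma(u)\in\sigma_1\}}\theta_{w(\sigma)}\,|\omega_{w(\sigma)}| .$$}

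\begin{proof}
Take $\chi$ as in (3.4). The test form $\eta=\eta^q$ is now independent of $q$. Write $F=F_\eta$ and $F_\sigma=F_{\eta,\sigma}$. A cone $\sigma$ is active exactly when $F_\sigma$ is not identically zero, so (1) follows from (3.3). If no cone is active, then $F=0$ and there is nothing more to prove.

Let $\nu_\sigma$ be the image under $u$ of the measure $\theta_{w(\sigma)}|\omega_{w(\sigma)}|$ on $A_{w(\sigma)}$. Then $F_\sigma(q)=\int\chi(u-q)\,d\nu_\sigma(u)$. As $\chi$ is arbitrary, (3.3) shows that $\nu_\sigma$ is $L_\sigma$-invariant. It is thus the product of Lebesgue measure on $L_\sigma$ with a measure on $L_\sigma^\perp$, whose total mass is $\int_{L_\sigma^\perp}F_\sigma$.

{\it Step 1.}\quad We first integrate $F$. Let $\rho\in\Sigma$ have $p$ generators $w_1,\dots,w_p\in W$, and view $F|_\rho$ as a function of $t\in[0,\infty)^p$. By (3.2.a), increasing $t_i$ changes $F$ by at most $C\|\eta\|e^{-ct_i}$. So $F$ extends continuously to $[0,\infty]^p$, with the same property.

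Let $R_i$ be the operation of setting $t_i=\infty$. For $I\subset\{1,\dots,p\}$ let $\sigma(I)$ be the face generated by the $w_i$ with $i\in I$. Then $\prod_{i\in I}R_iF=F_{\sigma(I)}$ on $\rho$, and hence
$$F=\sum_IF^I,\qquad F^I=\prod_{i\notin I}(1-R_i)\,F_{\sigma(I)} .$$
The function $F^I$ depends only on the $t_i$ with $i\notin I$. It is $O(\|\eta\|e^{-ct_i})$ for each such $i$. So it is $O(\|\eta\|e^{-ct'})$ with a smaller $c$, where $t'=\sum_{i\notin I}t_i$. We have
$$\int_{\rho\cap\{|q|\le T\}}F^I\,dq=|\det(w_1,\dots,w_p)|\int_{t'\le T}F^I\,\frac{(T-t')^{|I|}}{|I|!}\prod_{i\notin I}dt_i .$$
Dropping the condition $t'\le T$ gives a polynomial in $T$, with an exponentially small error. Also $F^I=0$ unless $\sigma(I)$ is active. Therefore
\begin{equation}\tag{3.6.a}
\int_{|q|\le T}F(q)\,dq=\cP_\chi(T)+O(\|\eta\|e^{-cT}),\qquad\deg\cP_\chi\le k,
\end{equation}
with constants independent of $\chi$.

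If $\sigma=\sigma(I)$ is active of dimension $k$, no larger cone is active, so $F^I=F_\sigma$. Its contribution to the coefficient of $T^k$ is $\vol_k(\sigma_1)\int_{\bar\rho}F_\sigma$, where $\bar\rho$ is the projection of $\rho$ to $L_\sigma^\perp$. As $\rho$ runs over the maximal cones containing $\sigma$, the $\bar\rho$ tile the projection of $\RR^p_{\ge0}$, outside of which $F_\sigma=0$. These contributions add up to $\nu_\sigma(\pr_\sigma^{-1}\sigma_1)$, which is therefore finite. It is positive since $\nu_\sigma\ne0$. So for every $\chi$ the coefficient of $T^k$ in $\cP_\chi$ is the number in (3).

{\it Step 2.}\quad Let $V(T)$ be the integral in (2). By (1.5), $V(T)=O(T^p)$. For $0<\delta\le1$, let $V_\delta$ and $\cP_\delta$ be the integral and the polynomial in (3.6.a) for the function $\delta^{-p}\chi(\xi/\delta)$. Then
$$V_\delta(T-\delta)\le V(T)\le V_\delta(T+\delta),\qquad V_\delta(T)=\cP_\delta(T)+O(\delta^{-p-1}e^{-cT}).$$
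For a large integer $j$ take $\delta=e^{-cj/(2p+2)}$, and write $\cP^{(j)}=\cP_\delta$. On $[j-1,j+3]$ we have $\cP^{(j)}=V_\delta+O(e^{-cj/2})=O(j^p)$. As the degree is bounded, the derivative of $\cP^{(j)}$ is $O(j^p)$ there too. Consequently, for some $\beta>0$,
$$V=\cP^{(j)}+O(e^{-\beta j})\quad\text{on }[j,j+2].$$
Thus $\cP^{(j+1)}-\cP^{(j)}$ is $O(e^{-\beta j})$ on $[j+1,j+2]$, and so it is $O(e^{-\beta j}(1+|T-j|)^p)$ for all $T$. Summing over $j$, we see that $\cP^{(j)}$ converges to a polynomial $\cP$, and that $\cP-\cP^{(j)}=O(e^{-\beta j})$ on $[j,j+2]$. This proves (2), and (3) follows from Step 1.
\end{proof}

We can now say exactly how much the intersection with the poles can tell.

\stmt{3.7}{Theorem}{\it For a compact definable set $X\subset H$ and $1\le m\le n$, the following are equivalent:

(a) $\int_A|\omega|<\infty$ for every compact definable $A$ with $\dim A\le m$ and $A\cap H\subset X$, and every logarithmic $m$-form $\omega$.

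(b) $\dim(X\cap H_I^0)<m-|I|$ for every non-empty $I$.}
\smallskip

For $m=n$ and $X=A\cap H$, condition (b) is allowability. So this contains [HKT, (3.12)].

\begin{proof}
If (b) holds, then $\dim A_w<m$ for all $w\ne0$ by (1.3.a), and (3.4) applies.

Suppose that (b) fails for $I$, and put $l=\min(m,|I|)$. Choose a compact definable $B\subset X\cap H_I^0$ of dimension $m-l$. Let $G\subset\RR^I$ be the cone with vertex $0$ over a closed $(l-1)$-simplex in $\RR^I_{>0}\cap\{\sum r_i=1\}$. Then $A=G\times B$ has dimension $m$ and meets $H$ in $B$. If $w$ is the characteristic vector of $I$, then $A_w\supset A\cap M$. Some $dy_J$ does not vanish on this set, and its integral over $A$ diverges by (3.4).
\end{proof}

\sect{4}{Integrals on definable sets of $\CC^n$}
\medskip

Put $\BH_i=\{z_i=0\}$, and define $\BH$, $\BH_I$ and $\BH_I^0$ as in (1.2). Consider $m$-forms
$$\omega=\sum_{|J|+|R|=m}a_{J,R}(u;z)\,\frac{dz_J}{z_J}\wedge\frac{d\bar z_R}{\bar z_R},\qquad u_i=-\log|z_i|,$$
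where $a_{J,R}$ is a polynomial in $u$ with coefficients smooth on $\CC^n$. We again call these log-polynomial, and logarithmic if $u$ does not occur. A weight $w\in K^n$ acts by $t^w\cdot z=(t^{w_i}z_i)$. Define $\pi_w$, $A_w\subset(\CC^*)^n$ and $\omega_w$ as in (1.3).

\stmt{4.1}{Theorem}{\it Theorems (3.4) and (3.6) hold for bounded definable subsets of $\CC^n$ of dimension $\le m$, with $|z_i|$ in place of $|r_i|$.}

\begin{proof}
As in [HKT, \S4], we pass to polar coordinates. Write $z_i=r_i\zeta_i$ with $r_i>0$ and $|\zeta_i|=1$. The map $\iota(z)=(r,\zeta)\in\RR^n\times\RR^{2n}$ is a semi-algebraic embedding of $(\CC^*)^n$ as a closed submanifold of $M$. It commutes with $t^w$, so $\iota(A_w)=\iota(A\setminus\BH)_w$. Since $dz_i/z_i=dr_i/r_i+\bar\zeta_id\zeta_i$, we have $\omega=\iota^*\omega'$ for a form $\omega'$ of the corresponding class in (1.2), and $\omega_w=\iota^*\omega'_w$. Apply \S3 to $\iota(A\setminus\BH)$ and $\omega'$.
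\end{proof}

A definable subset of $(\mathbb P^1)^n$ is treated by cutting it along the hypersurfaces $|z_i|=1$.

\stmt{4.2}{Definition}
A real $C^1$ submanifold of $\CC^k$ is {\it generic} at a point if its tangent space spans $\CC^k$ over $\CC$. Equivalently, $dz_1\wedge\dots\wedge dz_k$ has non-zero restriction to that tangent space. For a definable set $Y\subset\CC^k$, let $\gdim Y$ be the largest dimension of a definable, everywhere generic $C^1$ submanifold contained in $Y$, or $-\infty$ if there is none. For subsets of $\BH_I$ this is computed in $\BH_I=\CC^{n-|I|}$.
\medskip

Let $n\le m\le2n$. Following [HKT], a {\it logarithmic $(n,m-n)$-form} is a combination, with smooth coefficients, of the forms
$$\omega^R=\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_n}{z_n}\wedge d\bar z_R,\qquad|R|=m-n .$$

\stmt{4.3}{Theorem}{\it For a compact definable set $X\subset\BH$, the following are equivalent:

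(a) $\int_A|\omega|<\infty$ for every compact definable $A\subset\CC^n$ with $\dim A\le m$ and $A\cap\BH\subset X$, and every logarithmic $(n,m-n)$-form $\omega$.

(b) $\gdim(X\cap\BH_I^0)\le m-|I|-1$ for every non-empty $I$.}

\begin{proof}
Assume (b). Let $w\ne0$ and $I=I(w)$. The initial form of $d\bar z_i=\bar z_i\,(d\bar z_i/\bar z_i)$ is zero for $i\in I$. Therefore
$$\omega_w=\frac{dz_I}{z_I}\wedge\pi_w^*\varphi,$$
where $\varphi$ is a form of type $(n-|I|,m-n)$ on $\BH_I^0$. Decompose $X\cap\BH_I^0$ into $C^1$ cells $Y$. If $Y$ is generic nowhere, then $\varphi|_Y=0$, since $\varphi$ is divisible by the holomorphic volume form. Otherwise an open part of $Y$ is generic. Then $\dim Y<m-|I|=\deg\varphi$, and again $\varphi|_Y=0$. As in (1.3.a), the manifolds $\pi_w^{-1}(Y)$ cover $A_w$. So $\omega_w$ vanishes on $A_w$, and (4.1) gives (a).

Conversely, suppose that $X\cap\BH_I^0$ contains a definable generic submanifold $Y$ of dimension $\ge m-|I|$. A tangent space $T_PY$ contains a complex basis of $\BH_I$. Since $m\ge n$, it contains a real subspace $T$ of dimension $m-|I|$ that spans $\BH_I$ over $\CC$. The $dz_j$ with $j\notin I$ are independent on $T$, and together with the $d\bar z_j$ they span $\operatorname{Hom}_\RR(T,\CC)$. Hence there is $R$, disjoint from $I$ and with $|R|=m-n$, such that $\bigwedge_{j\notin I}dz_j\wedge d\bar z_R$ is non-zero on $T$.

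Near $P$, the manifold $Y$ is a graph over $T_PY$. Let $B\subset Y$ be the part over a small closed ball in $T$. Let $G\subset\RR^I\subset\CC^I$ be the cone from the proof of (3.7), with $l=|I|$. Then $A=G\times B$ has dimension $m$ and meets $\BH$ in $B$. The integral $\int_A|\omega^R|$ is a positive multiple of $\int_G|dr_I/r_I|=\infty$.
\end{proof}

\noindent{\bf Remark.}\quad No non-empty open part of a generic submanifold lies in a proper complex analytic subset. So for an $m$-admissible set $A$ and $I\ne\emptyset$,
$$\gdim(A\cap\BH_I^0)\le\dim(A\cap\BH_I\setminus D)\le m-2|I|\le m-|I|-1,$$
and (4.3) contains [HKT, (4.4)]. For semi-algebraic sets, the sufficiency of the bound $m-|I|-1$ outside $D$ can also be extracted from the dimension count in the proof of [HKT, (4.3)]. For $m=n$, condition (b) holds whenever $X\cap\BH_I$ is not Zariski dense in $\BH_I$, for every non-empty $I$.

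\stmt{4.4}{Proposition}{\it Every o-minimal structure on the real field that is not polynomially bounded defines a compact set $A$ with the following properties. It is allowable in $\RR^1\times\RR^1$, it contains no horn, and it is $2$-admissible in $\CC^2$. Yet neither $dr/r\wedge dx$ nor $dz_1\wedge dz_2/z_1z_2$ is absolutely integrable on it.}

\begin{proof}
By Miller's theorem [Mil], such a structure defines the exponential function. Take
$$A=\{0<r\le1/2,\ 2\le x\le2+1/|\log r|\}\cup\{(0,2)\},$$
and embed it in $\CC^2$ by $(z_1,z_2)=(r,x)$. It meets the poles only at $(0,2)$, and $A_w$ lies in $\{x=2\}$ for all $w>0$. Both integrals are comparable to $\int_0^{1/2}dr/(r|\log r|)=\infty$.
\end{proof}

\sect{5}{The rate of convergence on semi-algebraic sets}
\medskip

Let $A\subset\RR^p\times\RR^{n-p}$ be a bounded semi-algebraic set. Let $f=\sum_\gamma f_\gamma(x)r^\gamma$ be a non-zero real polynomial of degree $\le d$, where $d\ge1$, that vanishes on $\partial A\cap M$. Let $\mathcal N\subset\RR^p$ be the convex hull of the sets $\gamma+\RR^p_{\ge0}$ with $f_\gamma\ne0$. Each facet of $\mathcal N$ has a primitive inner normal $w\in\ZZ^p_{\ge0}$.

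We recall the sublevel estimate [CCW, Proposition 2.1]: if $j\ge1$ and $|\phi^{(j)}|\ge1$ on an interval, then the set $\{|\phi|\le\delta\}$ has length at most $C_j\delta^{1/j}$.

\stmt{5.1}{Lemma}{\it Let $\mathcal V$ be a finite-dimensional normed space of smooth real functions on $\RR^n$, and let $\mu\ge1$. Suppose that every non-zero $g\in\mathcal V$ has, at each point, a non-zero derivative of order $\le\mu$ (order zero included). Then for each bounded box $Q$ there is $C$ such that
$$\vol\{y\in Q\mid|g(y)|\le\delta\|g\|\}\le C\delta^{1/\mu}\qquad(0\ne g\in\mathcal V,\ \delta>0).$$}

\begin{proof}
We may take $\|g\|=1$ and $\delta$ small. Near each point of the compact set $\bar Q\times\{\|g\|=1\}$, a directional derivative of some order $j\le\mu$ is bounded away from zero. If $j=0$, the sublevel set is locally empty. Otherwise apply the sublevel estimate in that direction, and Fubini's theorem. Finitely many neighborhoods suffice.
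\end{proof}

\stmt{5.2}{Theorem}{\it Put $\alpha=(2p)^{-p}d^{-\min(p,n-1)}$. The following are equivalent:

(a) $\int_A|\omega_{\rm top}|<\infty$.

(b) $A$ contains no horn whose weight is the inner normal of a facet of $\mathcal N$.

(c) $\int_{A\cap\{\min|r_i|\le\eps\}}|\omega_{\rm top}|=O(\eps^\alpha)$ as $\eps\to0$.}

\begin{proof}
Clearly (c) implies (a), and (a) implies (b) by (3.5). Assume (b). We may suppose that $0<r_i\le1$ and $|x|<R$ on $A$. The measure $|\omega_{\rm top}|$ is Lebesgue measure in $y=(u,x)$.

{\it Step 1.}\quad Take a facet with primitive normal $w$, and suppose that it contains $l$ exponents $\gamma$ with $f_\gamma\ne0$. We show that
\begin{equation}\tag{5.2.a}
l\,|w|\le(2pd)^{p-1}.
\end{equation}
Say $|w|=w_p$. Forgetting the last coordinate maps $w^\perp\cap\ZZ^p$ isomorphically onto a lattice of index $w_p$ in $\ZZ^{p-1}$. The space $w^\perp$ is spanned by differences of the $l$ exponents and by unit vectors. So this lattice contains $p-1$ independent vectors of norm $\le d$. The parallelepiped they span contains a fundamental domain, of volume $w_p$. The translates of that domain by the $l$ projected exponents are disjoint and lie in a cube of side $2pd$. This proves (5.2.a).

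Let $\mathcal V$ be the space with basis $e^{-\langle\gamma,u\rangle}f_\gamma(x)$, for these $l$ exponents, normed by the largest coefficient. Its elements are polynomials of degree $\le d$ in $(r,x)$, so (5.1) applies with $\mu=d$. If $p=n$, it also applies with $\mu=l$: restrict to a line on which the linear functions $\langle\gamma,u\rangle$ have distinct slopes, and use the Vandermonde determinant. Take $\mu=d$ if $p<n$ and $\mu=l$ if $p=n$. In both cases (5.2.a) gives
\begin{equation}\tag{5.2.b}
p\,\mu\,|w|\le1/(2\alpha).
\end{equation}

{\it Step 2.}\quad A point $q\in\RR^p_{\ge0}$ lies in the normal cone of a vertex $\beta$ of $\mathcal N$. By Carath\'eodory's theorem, $q=\sum t_iw_i$ with $t_i\ge0$, where the $w_i$ are at most $p$ normals of facets through $\beta$. Choose a term $tw$ with $t|w|\ge|q|/p$. Let $f_w$ be the part of $f$ on the corresponding facet. Every other exponent $\gamma$ of $f$ satisfies $\langle\gamma-\beta,q+sw\rangle\ge t$ for all $s\ge0$. Put
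$$Q_q=\{0<u_i-q_i<1\ (i\le p),\ |x|<R\}.$$
There is then a constant $C_0$, independent of $q$, such that
$$|r^{-\beta}(f-f_w)|\le C_0e^{-t}\quad\text{on }Q_q+sw,\quad s\ge0.$$
The function $r^{-\beta}f_w$ is invariant under translation along $w$.

Suppose that $|r^{-\beta}f_w|>C_0e^{-t}$ at a point of $A\cap Q_q$. The same inequality holds on a ball $U\subset Q_q$ about that point. Then $f$ has no zero on the connected set $U+\RR_{\ge0}w$. This set meets $A$ and misses $\partial A$, so it is a horn in $A$, contrary to (b). Hence
$$A\cap Q_q\subset\{|r^{-\beta}f_w|\le C_0e^{-t}\}.$$
Translate $Q_q$ to $Q_0$. The function $r^{-\beta}f_w$ becomes $e^{\langle\beta,u\rangle}g$, where $g\in\mathcal V$ has coefficient $1$ at the exponent $\beta$, so that $\|g\|\ge1$. By (5.1) and (5.2.b),
$$\vol(A\cap Q_q)\le Ce^{-t/\mu}\le Ce^{-2\alpha|q|}.$$
Summing over the $q\in\ZZ^p_{\ge0}$ with $|q|\ge\log(1/\eps)-1$ gives (c).
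\end{proof}

We do not claim that the factor $(2p)^{-p}$ is sharp. The power of $d$ is sharp, even among allowable sets.

\stmt{5.3}{Proposition}{\it Let $n\ge2$ and $k\ge1$. There is a compact allowable semi-algebraic set $A\subset\RR^p\times\RR^{n-p}$, with $d\le4nk$, for which the integral in (5.2)(c) is comparable to $\eps^{\alpha'}$, where $\alpha'=k^{-\min(p,n-1)}$.}

\begin{proof}
For $p<n$ define $A$ by
$$0\le r_p\le1,\qquad r_i\le r_{i+1}^k\le2r_i\ \ (i<p),\qquad0\le x_j\le1\ \ (j>p),\qquad x_{p+1}^k\le r_p .$$
The product of the defining polynomials has degree at most $4nk$. On $A\cap H$ we have $r=0$ and $x_{p+1}=0$, so $A$ is allowable. The smallest of the $r_i$ is $r_1$, which is comparable to $r_p^{k^{p-1}}$. The integral is therefore comparable to
$$\int_0^{\eps^{1/k^{p-1}}}r_p^{1/k}\,\frac{dr_p}{r_p}=k\,\eps^{1/k^p}.$$
For $p=n$, take the set just constructed for $p=n-1$ and substitute $x_n=r_n-1$.
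\end{proof}

\bigskip\noindent{\bf References}\smallskip

[Al] Alessandrini, D.: Logarithmic limit sets of real semi-algebraic sets, Adv. Geom. 13 (2013), 155--190.

[BT] Baldi, L. and Telek, M. L.: A note on o-minimal tropicalizations, arXiv:2606.14523.

[Br] Brown, F.: Multiple zeta values and periods of moduli spaces $\overline{\mathfrak M}_{0,n}$, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 371--489.

[CCW] Carbery, A., Christ, M. and Wright, J.: Multidimensional van der Corput and sublevel set estimates, J. Amer. Math. Soc. 12 (1999), 981--1015.

[CM] Cluckers, R. and Miller, D. J.: Stability under integration of sums of products of real globally subanalytic functions and their logarithms, Duke Math. J. 156 (2011), 311--348.

[vdD] van den Dries, L.: Tame topology and o-minimal structures, London Math. Soc. Lecture Note Series 248, Cambridge University Press, 1998.

[DS] van den Dries, L. and Speissegger, P.: O-minimal preparation theorems, in: Model theory and applications, Quad. Mat. 11 (2002), 87--116.

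[DPP] Dupont, C., Panzer, E. and Pym, B.: Regularized integrals and manifolds with log corners, J. \'Ec. polytech. Math. 13 (2026), 687--757.

[HKT] Hanamura, M., Kimura, K. and Terasoma, T.: Integrals of logarithmic forms on semi-algebraic sets and a generalized Cauchy formula, Part I: convergence theorems, arXiv:1509.06950.

[LR] Lion, J.-M. and Rolin, J.-P.: Int\'egration des fonctions sous-analytiques et volumes des sous-ensembles sous-analytiques, Ann. Inst. Fourier 48 (1998), 755--767.

[Mik] Mikami, R.: Differential forms and cohomology in tropical and complex geometry, arXiv:2106.11479.

[Mil] Miller, C.: Exponentiation is hard to avoid, Proc. Amer. Math. Soc. 122 (1994), 257--259.

[NP] Nilsson, L. and Passare, M.: Mellin transforms of multivariate rational functions, J. Geom. Anal. 23 (2013), 24--46.

\end{document}
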